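\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\bf\large INTERSECTION DENSITIES OF ARC-TRANSITIVE GROUPS\\
WITH PRESCRIBED STABILIZERS}
\end{center}
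\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A subset of a transitive permutation group $G$ is {\em intersecting} if any two of
its elements agree on some point. The {\em intersection density} of $G$ is the
largest size of such a set divided by the order of a point stabilizer.
We determine, up to finitely many values, the intersection densities of
arc-transitive groups on connected graphs with any prescribed amalgam of valency
at least $3$: if the vertex stabilizer is $A$, then $m/|A|$ occurs for every
sufficiently large integer $m$. When $A$ has odd prime order $p$ the answer is
complete, the densities being exactly the numbers $m/p$ with $m\ge p$.
In particular, the densities of cubic $1$-regular graphs are the numbers $m/3$,
$m\ge 3$, and those of cubic symmetric graphs are the numbers $m/48$, $m\ge 48$,
with at most finitely many exceptions. We also prove that a transitive group of
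degree $n$ has density at most $\sqrt n$ if its point stabilizers have prime order,
and density $O(n^{1-c})$, for some $c>0$, if they have bounded order.
\end{abstract}

\begin{quotation}
\noindent {\em Keywords:} intersection density, arc-transitive graph, amalgam,
wreath product.

\noindent {\em Math. Subj. Class.:} 05C25, 20B25, 05D05.
\end{quotation}

\section{Introductory remarks}

The Erd\H os-Ko-Rado theorem \cite{EKR} says that, for a large ground set, no family
of pairwise intersecting $k$-sets is bigger than the family of all $k$-sets through
one point. The analogous statement for transitive permutation groups often fails.
Here we ask by how much it can fail once the stabilizers are prescribed.

Let $G$ be a finite group and $A\le G$. A set $\F\subseteq G$ is {\em intersecting}
if $x^{-1}y$ lies in a conjugate of $A$ for all $x,y\in\F$, that is, if any two
elements of $\F$ agree on some coset of $A$. Write $\alpha(G,A)$ for the largest
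size of an intersecting set. If $G$ is a transitive permutation group with point
stabilizer $A$, then its {\em intersection density} \cite{LSP} is
$$
\rho(G)=\frac{\alpha(G,A)}{|A|}.
$$
As $A$ itself is intersecting, $\rho(G)=m/|A|$ for an integer $m\ge |A|$. The
intersection density $\rho(\Gamma)$ of a vertex-transitive graph $\Gamma$ is the
maximum of $\rho(G)$ over the vertex-transitive subgroups $G\le\Aut(\Gamma)$.

Hujdurovi\'c, Kov\'acs, Kutnar and Maru\v si\v c \cite{HKKM} asked which densities
occur for a given point stabilizer. They stressed that the question changes its
character when $G$ is required to have a connected self-paired orbital, that is, to
act arc-transitively on a connected graph. For instance, a solvable group of this
kind with stabilizers of prime order has density $1$ \cite[Proposition~4.1]{HKKM}.

Without this requirement the problem is solved. Stabilizers of order $2$ and $3$ are
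treated in \cite{HKKM}, and Frelih, Hujdurovi\'c and Kutnar \cite{FHK} showed that
every $m\ge|A|$ occurs if $|A|\ge4$. In the groups of \cite{FHK}, however, the
stabilizer lies in a normal subgroup with non-cyclic quotient, so none of their
orbitals is connected. In the arc-transitive case, work has concentrated on
particular families, mostly of cubic graphs \cite{BMR,HKKM,KMP,MR}. The groups
$\PSL(2,q)$ with stabilizer $\ZZ_3$, for example, give the densities $4/3$, $2$ and
the powers of $3$.

We show that arc-transitivity excludes at most finitely many values, even if the
whole amalgam of vertex, edge and arc stabilizers is prescribed
(Theorem~\ref{thm:main}), and that it excludes none if the vertex stabilizer has odd
prime order (Theorem~\ref{thm:prime}). The groups are obtained from wreath products
in which $A$ permutes the coordinates faithfully. Their top groups may have many
large intersecting sets, and the base group is used to cut the maximum down to an
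exact value. For general amalgams the finitely many small values remain undecided.

We also ask how large the degree $n$ must be for a given density to appear. In
general $\rho(G)\le n/3$ for $n\ge3$ \cite{MRS}, and $\rho(G)\le n/4$ for $n>30$
\cite{CGS}. Li, Pantangi, Song and Xie \cite{LPSX} conjecture that
$\rho(G)=O(\sqrt n)$ for quasiprimitive groups, and show that this is false for
transitive groups in general. We prove that $\rho(G)\le\sqrt n$ for all transitive
groups with stabilizers of prime order (Theorem~\ref{thm:sqrt}), and obtain a bound
$O(n^{1-c})$ for any fixed stabilizer (Theorem~\ref{thm:power}).

Section~\ref{sec:pre} contains notation and auxiliary results. In
Section~\ref{sec:gen} we show how to make an amalgam generate a wreath product.
The constructions for stabilizers of prime order and for arbitrary stabilizers are
given in Sections~\ref{sec:prime} and~\ref{sec:main}, and the upper bounds in
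Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:pre}

\subsection{Amalgams and covers}

An {\em amalgam of valency} $d$ is a triple $\A=(A,B,C)$ of finite groups with
$A\cap B=C$, $|A:C|=d$ and $|B:C|=2$, such that no non-trivial subgroup of $C$ is
normal in both $A$ and $B$. If $G\le\Aut(\Gamma)$ is arc-transitive on a finite
connected simple graph $\Gamma$, then its amalgam is $(G_u,G_{\{u,v\}},G_{uv})$,
where $\{u,v\}$ is an edge. We always assume $d\ge3$, so that $|A|>|B|$, and put
$$
U=A*_C B .
$$
By Bass--Serre theory \cite{Se}, $U$ acts faithfully and arc-transitively on the
$d$-valent tree with amalgam $\A$. It is residually finite and has no non-trivial
finite normal subgroup, and a normal subgroup meeting $A$ and $B$ trivially is free.
A {\em completion} of $\A$ is a finite quotient of $U$ in which $A$ and $B$ embed.

\begin{lemma}\label{lem:R}
There is a completion $R$ of $\A$ such that $B$ has a regular orbit on $R/B$ and on
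$R/D$ for every $D\le A$.
\end{lemma}
\begin{proof}
By Dicman's lemma \cite[14.5.7]{Ro}, an element of finite order with finitely many
conjugates lies in a finite normal subgroup. So the centralizers in $U$ of the
non-identity elements of $B$ have infinite index. The elements $g\in U$ for which
$g^{-1}Bg\cap(A\cup B)\neq\{1\}$ form a finite union of cosets of these
centralizers, and by Neumann's lemma \cite{Ne} some $g$ lies outside this union. By
residual finiteness, $g^{-1}Bg\cap(A\cup B)=\{1\}$ still holds in some completion
$R$. Then $gB$ and $gD$ have trivial stabilizers in $B$.
\end{proof}

The next result is due to Poto\v cnik and Spiga. The freedom in the choice of $\ell$
is explicit in their proof.

\begin{proposition}\label{prop:PS}
{\rm\cite[Section~4]{PS}}
Let $\Gamma$ be a finite connected $G$-arc-transitive graph of odd prime valency.
For every sufficiently large prime $\ell$ there is a finite connected regular cover
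of $\Gamma$ whose group of covering transformations is an $\ell$-group and whose
full automorphism group is the lift of $G$.
\end{proposition}

\begin{lemma}\label{lem:cover}
Let $G$ be a completion of $\A$. Then there are finite connected
$\tilde G$-arc-transitive graphs $\Gamma$ with amalgam $\A$ and of arbitrarily large
girth such that $\alpha(\tilde G,A)=\alpha(G,A)$. If $d$ is prime, we may also
require that $\tilde G=\Aut(\Gamma)$ and that every vertex-transitive subgroup of
$\tilde G$ is the full preimage of a subgroup $G_1\le G$ with $G_1A=G$.
\end{lemma}
\begin{proof}
First note that an extension $\tilde G$ of $G$ by a normal $\ell$-subgroup, where
$\ell>|G|$ is a prime, does not change $\alpha$. Indeed, an intersecting set of
$\tilde G$ maps injectively to one of $G$, while by the Schur--Zassenhaus theorem
$A$ lies in a complement isomorphic to $G$.

The kernel $M$ of $U\to G$ is a finitely generated free group, and hence is
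residually a finite $\ell$-group. So, given $t\ge2$, it has a characteristic
subgroup $M_1$ of $\ell$-power index which avoids the finitely many non-identity
elements of $U$ moving a fixed vertex of the tree by distance at most $t$. The
quotient $\Gamma$ of the tree by $M_1$ has girth greater than $t$, and
$\tilde G=U/M_1$ acts on it arc-transitively with amalgam $\A$. The kernel of this
action is a normal subgroup contained in $C$, so it is trivial.

If $d$ is prime, pass to a further cover as in Proposition~\ref{prop:PS}. The kernel
of the resulting map $\Aut(\Gamma)\to G$ is a normal subgroup of order coprime to
$|G|$. A vertex-transitive subgroup has index dividing $|A|$, and so contains this
kernel.
\end{proof}

\subsection{Wreath products}

Let $K$ be a finite group and $\Omega$ a finite set. We regard
$K\wr\Sym(\Omega)$ as the group of all permutations of $\Omega\times K$ of the form
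$$
g\colon(\omega,k)\mapsto(g(\omega),g_\omega k),
$$
and call $g_\omega\in K$ the {\em component} of $g$ at $\omega$. Orbits and fixed
points always refer to $\Omega$. The component at a fixed point is called its
{\em label}. Observe that
\begin{equation}\label{eq:label}
\text{if } x(\omega)=y(\omega), \text{ then } x^{-1}y \text{ fixes } \omega
\text{ with label } x_\omega^{-1}y_\omega .
\end{equation}
For each conjugacy class of $K$, conjugate elements of $K\wr\Sym(\Omega)$ have
equally many fixed points with label in that class. By the usual description of
conjugacy in wreath products, the converse holds for elements satisfying $g^p=1$,
where $p$ is a given prime.

A {\em labelled action} of a group $R$ is a homomorphism $R\to K\wr\Sym(\Omega)$.
For $R$ finite, $D\le R$ and a homomorphism $\lambda\colon D\to K$, we denote by
$[D,\lambda]$ the induced labelled action on $R/D$. Explicitly, choose a transversal
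$\{r_i\}$, and if $gr_iD=r_jD$ let the component of $g$ at $r_iD$ be
$\lambda(r_j^{-1}gr_i)$. In $[D,1]$ all components are trivial.

\subsection{A family of perfect groups}

For a prime $p$ and $k\ge\max\{5,p\}$, let $V_k\le\FF_p^{\,k}$ consist of the vectors
with coordinate sum $0$, and put
$$
K_k=V_k\rtimes\Alt(k),\qquad
X_k=\{\mu(e_i-e_j) : \mu\in\FF_p^*,\ i\ne j\}.
$$
The group $K_k$ is perfect, $V_k$ is its only maximal normal subgroup, and $X_k$ is
closed under conjugation. All the vectors $e_i-e_j$, $i\neq j$, are conjugate. The
following argument is adapted from \cite[Example~3.3]{HKKM} and
\cite[Section~3]{FHK}.

\begin{lemma}\label{lem:local}
If $T\subseteq K_k$ and $x^{-1}y\in X_k$ for all distinct $x,y\in T$, then
$|T|\le k$.
\end{lemma}
\begin{proof}
We may assume that $0\in T\subseteq V_k$. The supports of the non-zero vectors in
$T$ are pairwise intersecting $2$-sets. If they all coincide, then $|T|\le p$.
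Suppose that they do not. Two vectors with different supports agree in their common
coordinate, as their difference has weight $2$. A vector in $X_k$ is determined by
its support and one of its non-zero entries, so no support occurs twice. Since an
intersecting family of $2$-sets has at most $\max\{3,k-1\}$ members, $|T|\le k$.
\end{proof}

\subsection{Properties of $\PSL(2,q)$ and of groups of prime degree}

\begin{proposition}\label{prop:dickson}
{\rm(Dickson, see \cite[Theorem~2.8.4]{Go})}
Let $q\ne9$ be an odd prime power and let $\mu\neq0$ generate the field $\FF_q$. Then
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\ \mu&1\end{smallmatrix}\right)$ generate $\SL(2,q)$.
\end{proposition}

Facts close to the next lemma underlie the computation of $\rho(\PSL(2,q))$ in
\cite[Theorem~7.2]{HKKM} and \cite{BMR}. We give a short direct proof.

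\begin{lemma}\label{lem:psl}
Let $q$ be a power of an odd prime $p$, and let $1\in\F\subseteq\PSL(2,q)$ be such
that $x^{-1}y$ has order $p$ for all distinct $x,y\in\F$. If $|\F|\ge6$, then the
elements of $\F$ have a common fixed point on the projective line.
\end{lemma}
\begin{proof}
Represent each $x\in\F\setminus\{1\}$ by $I+N_x$, with $N_x\ne0$ nilpotent. Since
$\Tr((I-N_x)(I+N_y))=\pm2$, we have $\Tr(N_xN_y)\in\{0,4\}$. Taking $N_x$ in Jordan
form, we see that the value is $0$ exactly when $N_x$ and $N_y$ are proportional.

Suppose that no two of these matrices are proportional. Then the Gram matrix of five
of them with respect to the trace form has $0$ on the diagonal and $4$ elsewhere, so
its rank is at least $4$. This is impossible, because the matrices of trace $0$ form
a space of dimension $3$. Hence $N_y=\mu N_x$ for some $x,y$ and $\mu\ne0,1$. For any
$z\in\F\setminus\{1\}$, both $\Tr(N_xN_z)$ and $\mu\Tr(N_xN_z)$ lie in $\{0,4\}$, and
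so they vanish. Thus all the $N_z$ are proportional and have the same kernel.
\end{proof}

The following list depends on the classification of finite simple groups.

\begin{proposition}\label{prop:primedeg}
{\rm(see \cite[Section~3.5]{DM})}
Let $n>23$ be a prime not of the form $(q^t-1)/(q-1)$ with $q$ a prime power. Then a
transitive group of degree $n$ either contains $\Alt(n)$ or is permutation
isomorphic to a subgroup of $\AGL(1,n)$.
\end{proposition}

\section{Wreath products generated by an amalgam}\label{sec:gen}

Let $\varphi\colon U\to K\wr\Sym(\Omega)$ be a labelled action, and fix
$b\in B\setminus C$. If $\pi\in K\wr\Sym(\Omega)$ centralizes $\varphi(C)$, then
there is a labelled action $\varphi^\pi$ which equals $\varphi$ on $A$ and
$\pi^{-1}\varphi\pi$ on $B$. We use this to enlarge the image of $U$ while leaving
the image of $A$ untouched.

Each $B$-orbit has the form $C\omega\cup Cb\omega$. Let $\Sigma(\varphi)$ be the
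multigraph whose vertices are the $A$-orbits and whose edges are the $B$-orbits, the
edge $B\omega$ joining $A\omega$ to $Ab\omega$. Loops are allowed. The connected
components of $\Sigma(\varphi)$ correspond to the $U$-orbits. A regular $B$-orbit is
called a {\em link}, and the {\em excess} of $\varphi$ is the number of links minus
the number of $A$-orbits. The first lemma is a variant of Higman's method of joining
coset diagrams (see \cite{Co}).

\begin{lemma}\label{lem:connect}
Suppose that $\varphi$ has non-negative excess and that every $U$-orbit contains a
link. Then there is a transitive labelled action on $\Omega$ which has the same
excess and agrees with $\varphi$ on $A$.
\end{lemma}
\begin{proof}
There are at least as many links as vertices, so some link $B\omega$ lies on a cycle
of $\Sigma(\varphi)$, possibly a loop. If $\varphi$ is intransitive, take a link
$B\omega'$ in another component. Let $\pi$ interchange $\varphi(c)(\omega,k)$ and
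$\varphi(c)(\omega',k)$ for all $c\in C$ and $k\in K$, and fix the rest of
$\Omega\times K$. Then $\pi$ lies in $K\wr\Sym(\Omega)$ and centralizes $\varphi(C)$.
In $\varphi^\pi$ the two links are replaced by the links $C\omega'\cup Cb\omega$ and
$C\omega\cup Cb\omega'$, and the other edges are unchanged. The first component
stays connected when $B\omega$ is deleted, so the two components merge. The
hypotheses are preserved, and we finish by induction on the number of orbits.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $K$ be a finite perfect group in which distinct maximal normal subgroups have
non-isomorphic quotients. There is an integer $r=r(\A,K)$ with the following
property. Let $\varphi$ be a labelled action of excess at least $r$ whose image $Q$
in $\Sym(\Omega)$ is $2$-transitive, and suppose that a point stabilizer of $Q$ has
no non-trivial quotient in common with $K$. Then some labelled action which agrees
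with $\varphi$ on $A$ has image $K\wr Q$, and this group is a completion of $\A$.
\end{lemma}
\begin{proof}
Choose $r$ links $B\omega_1,\dots,B\omega_r$ outside a spanning tree of
$\Sigma(\varphi)$. For $t=(t_1,\dots,t_r)\in K^r$, let $\pi_t$ map
$\varphi(c)(\omega_i,k)$ to $\varphi(c)(\omega_i,t_ik)$ for all $c\in C$, $k\in K$
and $i$, and fix the rest of $\Omega\times K$. Then $\pi_t$ lies in the base group
$K^\Omega$ and centralizes $\varphi(C)$. Put $\varphi_t=\varphi^{\pi_t}$. The action
on $\Omega$ does not depend on $t$, and neither do the components of elements of
$B$ outside the chosen links, while
$\varphi_t(b)_{\omega_i}=\varphi(b)_{\omega_i}t_i$.

Fix $\omega\in\Omega$ and consider the homomorphism
$\theta_t\colon U_\omega\to K$, $u\mapsto\varphi_t(u)_\omega$. Using the spanning
tree, we can pass from any point of $\Omega$ to any other by applying elements of
$A$, and elements of $B$ at points outside the chosen links. Pass in this way from
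$\omega$ to $\omega_i$, apply $b$, and return in this way to $\omega$. This gives
$u_i\in U_\omega$ with $\theta_t(u_i)=k_it_ik_i'$, where $u_i$, $k_i$ and $k_i'$ do
not depend on $t$. So if $t$ is chosen uniformly at random, then the
$\theta_t(u_i)$ are independent and uniformly distributed in $K$.

For a proper subgroup of $K$, the probability that it contains the image of
$\theta_t$ is therefore at most $2^{-r}$. For a maximal normal subgroup $M$ of $K$
and a homomorphism $\psi\colon U\to\Aut(K/M)$, the probability that $\psi(u)$ is
conjugation by $\theta_t(u)M$ for all $u\in U_\omega$ is also at most $2^{-r}$, since
$K/M$ has trivial center. The number of these subgroups and of these pairs
$(M,\psi)$ depends only on $\A$ and $K$. Hence, if $r$ is large enough, we can fix a
$t$ for which none of these events occurs.

Let $G=\varphi_t(U)$ and $D=G\cap K^\Omega$. As $\theta_t$ is surjective, the
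projection of $D$ to the coordinate $\omega$ is a normal subgroup of $K$, and the
corresponding quotient is also a quotient of $G_\omega/D\cong Q_\omega$. So $D$
projects onto $K$ in this coordinate, and hence in every coordinate.

Suppose that $D$ does not project onto $K\times K$ in two distinct coordinates $\nu$
and $\nu'$. By Goursat's lemma and the hypothesis on $K$, there is a maximal normal
subgroup $M$ of $K$ such that $E_\nu=E_{\nu'}$, where
$E_\xi=\{x\in D: x_\xi\in M\}$. Since $gE_\xi g^{-1}=E_{g(\xi)}$ for $g\in G$,
$2$-transitivity shows that all the $E_\xi$ coincide. Thus $U$ acts by conjugation
on $D/E_\omega\cong K/M$, and each $u\in U_\omega$ acts as $\theta_t(u)M$. This
contradicts the choice of $t$.

So for each $\nu\ne\omega$, the normal subgroup $\{x\in D:x_\nu=1\}$ of $D$ projects
onto $K$ in the coordinate $\omega$. As $K$ is perfect, so does an iterated
commutator of all these subgroups, and this commutator is trivial in all other
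coordinates (this step is Ribet's lemma \cite{Ri}). Hence $D=K^\Omega$ and
$G=K\wr Q$.

Finally, $B$ embeds in $G$ because there is a link. Suppose that some
$a\in A\setminus\{1\}$ lies in the kernel of $\varphi_t$. Then $a\notin C$, and the
kernel $A_0$ of $A$ is normal in $A$ and meets $C$ trivially. This cannot happen if
$\varphi$ is injective on $A$, {\em which we include among the hypotheses of the last
assertion}; it holds in both applications below.
\end{proof}

\section{Arc-transitive groups with stabilizers of odd prime order}\label{sec:prime}

A connected self-paired orbital of a group with point stabilizers of odd prime order
$p$ is a $p$-valent graph with amalgam $(\ZZ_p,\ZZ_2,1)$. For these groups we can
give the complete list of densities.

\begin{theorem}\label{thm:prime}
Let $p$ be an odd prime. The intersection densities of the transitive groups which
have point stabilizers of order $p$ and a connected self-paired orbital are exactly
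the numbers $m/p$, where $m\ge p$ is an integer. Each of these numbers is the
density of connected $p$-valent graphs of arbitrarily large girth whose full
automorphism group is regular on arcs.
\end{theorem}
\begin{proof}
Let $A=\la h\ra\cong\ZZ_p$ and $B=\la b\ra\cong\ZZ_2$. A proper transitive subgroup
of a group with stabilizer $A$ is regular and has density $1$. So, by
Lemma~\ref{lem:cover}, it suffices to find a completion $G$ with $\alpha(G,A)=m$ for
each $m\ge p$. For $p=m=3$ take $\Alt(4)$, in which $A$ has a complement. For $p=3$
and $m=4$ take $\Alt(5)\cong\PSL(2,4)$, see \cite[Theorem~6.1]{HKKM}. From now on
let $m\ge\max\{5,p\}$ and $K=K_m$.

Let $q$ be a large even power of $p$, let $\lambda$ be a primitive element of
$\FF_q$, and let $\Omega=\FF_q\cup\{\infty\}$. Define a labelled action of $U=A*B$
as follows. The element $h$ acts as $\xi\mapsto\xi+1$, with component $e_1-e_2$ at
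$\infty$ and trivial components elsewhere. The element $b$ acts as
$\left(\begin{smallmatrix}0&-\lambda^{-1}\\ \lambda&0\end{smallmatrix}\right)$, with
trivial components. Then $bhb$ acts on $\Omega$ as
$\left(\begin{smallmatrix}1&0\\ -\lambda^2&1\end{smallmatrix}\right)$, so the image
of $U$ in $\Sym(\Omega)$ is $\PSL(2,q)$ by Proposition~\ref{prop:dickson}. This
group is $2$-transitive with solvable point stabilizers. The excess is at least
$(q-1)/2-(q/p+1)$, which tends to infinity with $q$. As $A$ acts faithfully,
Lemma~\ref{lem:generate} shows that for large $q$ the group
$$
G=K_m\wr\PSL(2,q)
$$
is a completion in which $h$ is the element just described.

Let $\F\subseteq G$ be intersecting, with $1\in\F$ and $|\F|\ge6$. For distinct
$x,y\in\F$, the element $x^{-1}y$ induces a permutation of order $p$ on $\Omega$,
and its unique fixed point has label in $X_m$. By Lemma~\ref{lem:psl}, all elements
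of $\F$ fix a common point. By \eqref{eq:label}, their labels at this point are
distinct and satisfy the hypothesis of Lemma~\ref{lem:local}. Hence $|\F|\le m$, and
since $m\geq 5$ we get $\alpha(G,A)\le m$.

Conversely, choose distinct $\xi_1,\dots,\xi_m$ in the subfield of order $\sqrt q$.
Let $x_i\in G$ act as $\xi\mapsto\xi+\xi_i$, with component $e_i-e_1$ at $\infty$
and trivial components elsewhere. For $i\ne j$ the difference $\xi_j-\xi_i$ is a
non-zero square in $\FF_q$, and $e_j-e_i$ is conjugate to $e_1-e_2$ in $K_m$. So
$x_i^{-1}x_j$ is conjugate to $h$, by a diagonal element of $\PSL(2,q)$ followed by
an element of the base group. Thus $\alpha(G,A)=m$.
\end{proof}

\section{Arc-transitive groups with arbitrary stabilizers}\label{sec:main}

For a general amalgam we have no substitute for Lemma~\ref{lem:psl}, and the
elements of a large intersecting set need not agree on a common point. Instead, we
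average over all points. The resulting inequality is in the spirit of Delsarte's
bound \cite{De}, but it uses Lemma~\ref{lem:local} in place of positive
definiteness.

Let $p$ be a prime, let $k,l\ge\max\{5,p\}$, let $J\neq1$ be a finite group, and put
$K=J\times K_k\times K_l$. Identify the three factors with subgroups of $K$, and
define $f$ on the normal subset $L=J\cup X_k\cup X_l$ by
$$
f(x)=\begin{cases}
1 & \text{if } x=1,\\
-1/(|J|-1) & \text{if } x\in J\setminus\{1\},\\
-1/(k-1) & \text{if } x\in X_k,\\
-1/(l-1) & \text{if } x\in X_l.
\end{cases}
$$
If all labels of $g\in K\wr\Sym(\Omega)$ lie in $L$, put
$$
\Phi(g)=\sum_{\omega\,:\,g(\omega)=\omega}f(g_\omega).
$$
Then $\Phi$ is invariant under conjugation and $\Phi(1)=|\Omega|$.

\begin{lemma}\label{lem:bound}
Let $A\le G\le K\wr\Sym(\Omega)$ and let $m\geq 1$ be an integer. Suppose that every
$h\in A\setminus\{1\}$ has all its labels in $L$ and satisfies
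$\Phi(h)<-|\Omega|/m$. Then $\alpha(G,A)\le m$.
\end{lemma}
\begin{proof}
We first claim that if $y_1,\dots,y_t\in K$, not necessarily distinct, satisfy
$y_i^{-1}y_j\in L$ for all $i$ and $j$, then $\sum_{i,j}f(y_i^{-1}y_j)\ge0$. Any two
of the $y_i$ differ in at most one of the three coordinates, and this forces the
whole sequence to be constant in two coordinates. Let $c$ be $|J|$, $k$ or $l$,
according to the remaining coordinate. By Lemma~\ref{lem:local} the sequence takes
at most $c$ values. If their multiplicities are $t_1,t_2,\dots$, then the sum equals
$(c\sum_\nu t_\nu^2-t^2)/(c-1)$. This is non-negative by the Cauchy--Schwarz
inequality, which proves the claim.

Suppose that $\F$ is an intersecting set of size $m+1$. For $\omega,\omega'\in\Omega$,
apply the claim to the components $x_\omega$ of those $x\in\F$ which map $\omega$ to
$\omega'$. Summing over all $\omega$ and $\omega'$ and using \eqref{eq:label}, we get
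$$
0\le\sum_{x,y\in\F}\Phi(x^{-1}y)<(m+1)|\Omega|-(m+1)m\cdot\frac{|\Omega|}{m}=0,
$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\A=(A,B,C)$ be an amalgam of valency $d\ge3$. There is an $m_0$ such that, for
every integer $m\ge m_0$, there are finite connected $G$-arc-transitive graphs
$\Gamma$ with amalgam $\A$ and of arbitrarily large girth for which
$$
\rho(G)=\frac{m}{|A|}.
$$
If $d$ is prime, they can be chosen so that $G=\Aut(\Gamma)$ and $G$ has no proper
vertex-transitive subgroup. In that case $\rho(\Gamma)=m/|A|$.
\end{theorem}
\begin{proof}
Let $R$ be as in Lemma~\ref{lem:R} and put $s=|R|$. Fix a subgroup $Z=\la z\ra\le A$
of prime order $p$. Call $h\in A\setminus\{1\}$ {\em special} if it is conjugate in
$R$ to an element of $Z$, and {\em ordinary} otherwise. We shall embed $A$ in a
wreath product so that Lemma~\ref{lem:bound} applies, and so that its bound is
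attained by a set all of whose non-trivial quotients are conjugate to $z$.

\medskip\noindent{\sc Step 1: the ordinary elements.}
Let $J=\Alt(s+2)$, a simple group containing every cyclic group of order at most
$s$. For an ordinary element $h$, the special elements of $\la h\ra$ together with
$1$ form a subgroup of order $1$ or $p$. Let $\lambda_h\colon\la h\ra\to J$ be a
homomorphism with this kernel. In the labelled action $[\la h\ra,\lambda_h]$ of $R$,
all labels of special elements are trivial, all labels of ordinary elements are
non-trivial, and $h$ has a fixed point.

Let $Y$ be the disjoint union of one copy of $[B,1]$ and of $s|J|$ copies of
$[\la h\ra,\lambda_h]$ for each ordinary $h$. On $Y$, special elements have only
trivial labels, and for each ordinary $h$ we have
\begin{equation}\label{eq:Y}
\Phi(h)\le|R:B|-\frac{s|J|}{|J|-1}\le-1 .
\end{equation}

\medskip\noindent{\sc Step 2: the parameters.}
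Put
$$
k=s+3,\qquad j=2|Y|+1,\qquad l=jk+1,\qquad K=J\times K_k\times K_l .
$$
These do not depend on $m$. The group $K$ is perfect and has three maximal normal
subgroups, with quotients $\Alt(s+2)$, $\Alt(k)$ and $\Alt(l)$. Let
$\varepsilon=(|Y|+sl)/(m-1)$. As $|A|>|B|$, we can choose $m_0\ge2l^2$ such that
\begin{equation}\label{eq:excess}
\frac{1-\varepsilon}{|B|}-\frac1{|A|}-\varepsilon>0
\qquad\text{for all } m\ge m_0 .
\end{equation}

Fix $m\ge m_0$. Since $l\equiv1\pmod{jk}$, we can write $m=m_1+m_2$ with
$jk\mid m_1$, $l\mid m_2$ and $0\le m_2<l^2$. In particular $m_1\ge m/2$. Put
$$
\tau_0=\frac{m_1(j-1)}{m(m-1)},\qquad
\tau_1=\frac{m_1j(k-1)}{m(m-1)},\qquad
\tau_2=\frac{m_2(l-1)}{m(m-1)} .
$$
Then
\begin{equation}\label{eq:tau}
\tau_0-\frac{\tau_1}{k-1}-\frac{\tau_2}{l-1}=-\frac1{m-1},\qquad
\tau_0\ge\frac{|Y|}{m-1},\qquad
\tau_0+\tau_1+\tau_2\le\frac{l}{m-1}.
\end{equation}
Call $g\in K\wr\Sym(\Delta)$ {\em balanced} if $g^p=1$ and its fixed points can be
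partitioned into
\begin{enumerate}[(i)]
\itemsep=0pt
\item $\tau_0|\Delta|$ points with trivial label,
\item for each $\mu\in\FF_p^*$, a set of $\tau_1|\Delta|/(p-1)$ points with labels
conjugate to $\mu(e_1-e_2)\in K_k$, and
\item for each $\mu\in\FF_p^*$, a set of $\tau_2|\Delta|/(p-1)$ points with labels
conjugate to $\mu(e_1-e_2)\in K_l$.
\end{enumerate}
The balanced elements of $K\wr\Sym(\Delta)$ form a conjugacy class, which is closed
under taking non-trivial powers. By \eqref{eq:tau} they satisfy
$\Phi(g)=-|\Delta|/(m-1)$.

\medskip\noindent{\sc Step 3: $m$ elements with balanced quotients.}
Partition $\{1,\dots,m\}$ into $m_1/(jk)$ blocks of size $jk$ and $m_2/l$ blocks of
size $l$. Choose a map $v\colon\{1,\dots,m\}\to V_k\times V_l$ as follows. On a block
of size $jk$ it takes each of the $k$ values $e_\nu-e_1\in V_k$ exactly $j$ times,
and on a block of size $l$ it takes each of the $l$ values $e_\nu-e_1\in V_l$ once.
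Let $P$ be the $\FF_p$-space having the blocks as a basis, and let $\beta(i)\in P$
be the block containing $i$. On $\Delta_0=\Sym(m)\times\FF_p^*\times P$ define
$x_1,\dots,x_m\in K\wr\Sym(\Delta_0)$ by
$$
x_i\colon(\sigma,\mu,w)\mapsto\bigl(\sigma,\mu,w+\beta(\sigma(i))\bigr),
\quad\text{with component } \mu\, v(\sigma(i)).
$$

Let $i\ne i'$. On the set $\{(\sigma,\mu)\}\times P$, the element $x_i^{-1}x_{i'}$ is
a translation with the constant component $\mu(v(\sigma(i'))-v(\sigma(i)))$, so its
$p$th power is trivial. It has fixed points in this set, and then fixes all of it,
precisely when $\sigma(i)$ and $\sigma(i')$ lie in the same block. As $\sigma$
varies, $(\sigma(i),\sigma(i'))$ runs uniformly over the $m(m-1)$ ordered pairs of
distinct indices. Of the pairs inside blocks of size $jk$, exactly $m_1(j-1)$ have
equal values of $v$ and $m_1j(k-1)$ have distinct values. There are $m_2(l-1)$ pairs
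inside blocks of size $l$, all with distinct values. Hence $x_i^{-1}x_{i'}$ is
balanced. Taking disjoint copies, we obtain $m$ such elements on any set whose size
is a multiple of $|\Delta_0|$.

\medskip\noindent{\sc Step 4: an action of $R$ in which $z$ is balanced.}
Let $N$ be a positive integer and let $a=|N_R(Z):Z|$, the number of fixed points of
$z$ on $R/Z$. We assemble a labelled action of $R$ on a set $\Delta$ of size $N$
from the following parts.
\begin{enumerate}[(a)]
\itemsep=0pt
\item $N/(m-1)$ copies of $Y$. By \eqref{eq:tau}, $z$ has at most $\tau_0N$ fixed
points here, and their labels are trivial.
\item As many copies of $[Z,1]$ as are needed to raise the number of fixed points of
$z$ to $\tau_0N$.
\item For each $\mu\in\FF_p^*$, exactly $\tau_1N/(a(p-1))$ copies of $[Z,\lambda]$
with $\lambda(z)=\mu(e_1-e_2)\in K_k$, and $\tau_2N/(a(p-1))$ copies with
$\lambda(z)=\mu(e_1-e_2)\in K_l$.
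\item Copies of the regular action $[1,1]$ on the remaining points.
\end{enumerate}
By \eqref{eq:tau}, parts (a)--(c) occupy at most
$|Y|N/(m-1)+s(\tau_0+\tau_1+\tau_2)N\le\varepsilon N$ points, and $\varepsilon<1$ by
\eqref{eq:excess}. Each of the numbers of copies is a fixed non-negative rational
multiple of $N$. So there is a multiple $N_0$ of $|\Delta_0|$ such that they are all
even integers whenever $N_0\mid N$. We assume this from now on.

The element $z$ is balanced. Indeed, its label at a fixed coset $gZ$ in (c) is
$\mu\mu'(e_1-e_2)$, where $g^{-1}zg=z^{\mu'}$, and $\mu\mu'$ runs over $\FF_p^*$ as
$\mu$ does. Consequently all special elements are balanced. An ordinary element has
fixed points only in part (a), where \eqref{eq:Y} applies. So all labels lie in $L$,
and
\begin{equation}\label{eq:Phi}
\Phi(h)\le-\frac{N}{m-1}\quad\text{on }\Delta,\quad\text{for all }
h\in A\setminus\{1\}.
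\end{equation}

\medskip\noindent{\sc Step 5: the completion.}
Let $\Omega=\Delta\cup\{\infty\}$, and let $A$ fix the new point $\infty$ with
trivial labels. Let $\omega_0$ be the coset $B$ in one of the copies of $[B,1]$. We
alter the action of $B$ by letting the elements of $B\setminus C$ interchange
$\omega_0$ and $\infty$, with trivial components. The actions of $A$ and $B$ still
agree on $C$, so they define a labelled action of $U$ on $\Omega$. Every $U$-orbit
contains a link, by Lemma~\ref{lem:R}. By part (d), $A$ acts faithfully, there are
at least $(1-\varepsilon)N/|B|$ links, and there are at most
$N/|A|+\varepsilon N+1$ orbits of $A$. By \eqref{eq:excess}, the excess tends to
infinity with $N$.

There are only $O(\sqrt x\log x)$ primes of the form $(q^t-1)/(q-1)$ up to $x$, since
$q$ is a power of $2$ if $t=2$, and $q\le\sqrt x$ if $t\ge3$. By the prime number
theorem for arithmetic progressions, there are arbitrarily large multiples $N$ of
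$N_0$ for which $|\Omega|=N+1$ is a prime not of this form. Take such an $N$, large
enough for what follows.

Use Lemma~\ref{lem:connect} to make the action transitive, and let $Q$ be its image
in $\Sym(\Omega)$. The element $z$ acts non-trivially and fixes at least two points,
which is impossible in $\AGL(1,N+1)$. So $Q\ge\Alt(\Omega)$ by
Proposition~\ref{prop:primedeg}. A point stabilizer of $Q$ is $\Alt(N)$ or
$\Sym(N)$, and it has no non-trivial quotient in common with $K$ if $N>l$. By
Lemma~\ref{lem:generate},
$$
G=K\wr Q
$$
is a completion of $\A$, and the embedding of $A$ has not been changed.

\medskip\noindent{\sc Step 6: the density.}
By \eqref{eq:Phi}, for large $N$ every $h\in A\setminus\{1\}$ satisfies, on $\Omega$,
$$
\Phi(h)\le1-\frac N{m-1}<-\frac{N+1}{m}.
$$
Hence $\alpha(G,A)\le m$ by Lemma~\ref{lem:bound}.

Take $x_1,\dots,x_m$ on $\Delta$ as in Step~3, and let them fix $\infty$ with trivial
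label. For $i\ne i'$ the element $x_i^{-1}x_{i'}$ is conjugate to $z$ in
$W=K\wr\Sym(\Omega)$. Now $z$ commutes with the transposition of two of its fixed
points with trivial label. So $W=G\,C_W(z)$, and the conjugacy classes of $z$ in $W$
and in $G$ coincide. Therefore $\{x_1^{-1}x_i:1\le i\le m\}$ is an intersecting set
of size $m$ in $G$, and $\alpha(G,A)=m$.

Finally, let $G_1\le G$ with $G_1A=G$. Then $|G:G_1|\le|A|<N$, so the subgroup
$\Alt(\Omega)$ acts trivially on $G/G_1$, and $G_1$ contains its normal closure. As
$K$ is perfect, this closure is $K\wr\Alt(\Omega)$. It contains $A$, because the
numbers of copies in Step~4 are even. Hence $G_1=G$. Both assertions of the theorem
now follow from Lemma~\ref{lem:cover}.
\end{proof}

Recall that the automorphism group of a connected cubic symmetric graph is regular on
$s$-arcs for some $s\le5$. Its vertex stabilizers have order $3\cdot2^{s-1}$, and its
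amalgam is one of the seven found by Djokovi\'c and Miller \cite{DjM}. The density of
any vertex-transitive subgroup is thus an integer multiple of $1/(3\cdot2^{s-1})$, and
Theorems~\ref{thm:prime} and~\ref{thm:main} give the following.

\begin{corollary}\label{cor:cubic}
The intersection densities of connected cubic $1$-regular graphs are exactly the
numbers $m/3$ with $m\ge3$. For each of the other six Djokovi\'c--Miller types, the
densities of connected cubic $s$-regular graphs of that type form a cofinite subset
of $\{m/(3\cdot2^{s-1}):m\ge3\cdot2^{s-1}\}$. In particular, the densities of all
connected cubic symmetric graphs form a cofinite subset of $\{m/48:m\ge48\}$.
\end{corollary}

\section{Upper bounds for groups with small point stabilizers}\label{sec:upper}

In this section $G$ is an arbitrary transitive group of degree $n$ with point
stabilizer $A$. We combine the integrality of character values with Delsarte's
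inequality \cite{De}
\begin{equation}\label{eq:delsarte}
\sum_{x,y\in\F}\chi(x^{-1}y)\ge0,
\end{equation}
which holds for every character $\chi$ of $G$ and every $\F\subseteq G$. Indeed, the
left-hand side is the squared Hilbert--Schmidt norm of $\sum_{x\in\F}x$ in a unitary
representation affording $\chi$.

\begin{theorem}\label{thm:sqrt}
If $A$ has prime order $p$, then
$$
\alpha(G,A)\le1+\sqrt{(p-1)(|G|-1)} .
$$
In particular, $\rho(G)\le\sqrt n$.
\end{theorem}
\begin{proof}
Let $A=\la g\ra$. We have $\sum_\chi\chi(1)\chi(g)=0$, where $\chi$ runs over the
irreducible characters, and the trivial character contributes $1$. So for some
$\chi$ the algebraic integer $\chi(g)$ has negative trace over $\QQ$. Let
$t\le p-1$ be its degree over $\QQ$, and let $\theta$ be a sum of $t$ Galois
conjugates of $\chi$ whose values at $g$ are the $t$ conjugates of $\chi(g)$. Then
$\theta(g)$ is a negative integer. Being rational, it is also the value of $\theta$
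at every other generator of $A$.

For a non-empty intersecting set $\F$, inequality \eqref{eq:delsarte} applied to
$\theta$ gives $|\F|\le1+\theta(1)=1+t\chi(1)$. The summands of $\theta$ are distinct
non-trivial irreducible characters, so $t\chi(1)^2\le|G|-1$, and the first bound
follows. By the Cauchy--Schwarz inequality it is at most $\sqrt{p|G|}=p\sqrt n$.
\end{proof}

\begin{example}{\rm
Let $q=p^e$ with $e>1$ coprime to $p-1$. Then $\FF_q^*=\FF_p^*\times S$, where
$|S|=(q-1)/(p-1)$. In $G=\FF_q\rtimes S$ the subgroup $A=\FF_p$ is core-free and its
conjugates cover $\FF_q$, so $\alpha(G,A)\ge q$. The first bound of
Theorem~\ref{thm:sqrt} is $1+\sqrt{q(q-1)-(p-1)}<q+1$. Thus, for every prime $p$, its
integer part is attained by infinitely many groups.
}\end{example}

\begin{theorem}\label{thm:power}
Suppose that the non-trivial cyclic subgroups of $A$ fall into $k\ge1$ classes under
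conjugation in $G$. Then
$$
\rho(G)\le2k^2|A|^3\,n^{1-2^{-k}} .
$$
\end{theorem}
\begin{proof}
Put $h=|A|$ and $\Lambda=h^3|G|=h^4n$. Let $\la g_1\ra,\dots,\la g_k\ra$ represent
the $k$ classes, let $g_{k+1}=1$, and let $S_i$ be the set of all generators of
conjugates of $\la g_i\ra$. For an irreducible character $\chi$ put
$$
v_i(\chi)=\sum_{c\in(\ZZ/h\ZZ)^*}\chi(g_i^{\,c}).
$$
This is an integer, and it does not change if $g_i$ is replaced by another element
of $S_i$. By column orthogonality, the vectors $v_1,\dots,v_{k+1}$ are non-zero and
pairwise orthogonal, and $\|v_i\|^2\le h^2|C_G(g_i)|\le\Lambda/|S_i|$.

Let $\F$ be a non-empty intersecting set, and let $a_i|\F|$ be the number of pairs
$(x,y)\in\F^2$ with $x^{-1}y\in S_i$. Then $|\F|=a_1+\dots+a_{k+1}$, $a_{k+1}=1$ and
$a_i\le|S_i|$. On elements of order dividing $h$, each map $g\mapsto\chi(g^c)$ agrees
with a Galois conjugate of $\chi$. So \eqref{eq:delsarte} yields
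\begin{equation}\label{eq:LP}
\sum_{i=1}^{k+1}a_iv_i(\chi)\ge0\qquad\text{for all }\chi .
\end{equation}
Order the classes so that $a_1\ge\dots\ge a_k$. We may assume that $a_1\ge1$, as
otherwise $|\F|\le k+1$. Put $y_i=\Lambda/\max\{a_i,1\}$. Then
$y_1\le\dots\le y_{k+1}=\Lambda$ and $\|v_i\|^2\le y_i$.

Fix $j$ with $1\le j\le k$. The row vectors $w_\chi=(v_1(\chi),\dots,v_j(\chi))$ span
$\mathbb{R}^j$ and satisfy $\sum_\chi\chi(1)w_\chi=0$, so every vector of
$\mathbb{R}^j$ is a non-negative combination of them. By Carath\'eodory's theorem
there are linearly independent $w_{\chi_1},\dots,w_{\chi_j}$ and numbers
$\lambda_\nu\ge0$ with $\sum_\nu\lambda_\nu w_{\chi_\nu}=(-1,0,\dots,0)$. Let $M$ be
the matrix with these rows. It is integral, so $|\det M|\ge1$. For $i>j$ let $M_i$ be
obtained from $M$ by replacing the first column with $(v_i(\chi_\nu))_\nu$. Cramer's
rule and Hadamard's inequality give
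$$
\Bigl|\sum_\nu\lambda_\nu v_i(\chi_\nu)\Bigr|=\frac{|\det M_i|}{|\det M|}
\le\sqrt{y_i\,y_2\cdots y_j}\,.
$$
Adding the inequalities \eqref{eq:LP} for the characters $\chi_\nu$ with weights
$\lambda_\nu$, we obtain
$$
\frac{\Lambda}{y_1}=a_1\le\sum_{i>j}\frac{\Lambda}{y_i}\sqrt{y_i\,y_2\cdots y_j}
\le k\Lambda\sqrt{\frac{y_2\cdots y_j}{y_{j+1}}}\,.
$$
Thus $y_{j+1}\le(ky_1)^2y_2\cdots y_j$, and by induction
$y_{j+1}\le(ky_1)^{2^j}$. For $j=k$ this reads $\Lambda\le(ky_1)^{2^k}$, whence
$a_1\le k\Lambda^{1-2^{-k}}$. Finally,
$|\F|\le(k+1)a_1\le2k^2h^4n^{1-2^{-k}}$.
\end{proof}

The threshold $m_0$ produced by the proof of Theorem~\ref{thm:main} is very large,
whereas Theorem~\ref{thm:prime} has no exceptional values at all. This suggests a
closing question.

\begin{problem}
Can one take $m_0=|A|$ in Theorem~\ref{thm:main} for the assertion about $\rho(G)$?
Is every number $m/48$ with $m\ge48$ the intersection density of a connected cubic
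symmetric graph?
\end{problem}

\begin{thebibliography}{99}
\itemsep=0pt

\bibitem{BMR} A.~Behajaina, R.~Maleki and A.~S.~Razafimahatratra, The intersection
densities of transitive actions of $\PSL_2(q)$ with cyclic point stabilizers,
arXiv:2511.00787.

\bibitem{CGS} M.~Cazzola, L.~Gogniat and P.~Spiga, Kronecker classes and cliques in
derangement graphs, arXiv:2502.01287.

\bibitem{Co} M.~D.~E.~Conder, Generators for alternating and symmetric groups,
{\em J. London Math. Soc. (2)} {\bf 22} (1980), 75--86.

\bibitem{De} P.~Delsarte, An algebraic approach to the association schemes of coding
theory, {\em Philips Res. Rep. Suppl.} {\bf 10} (1973).

\bibitem{DM} J.~D.~Dixon and B.~Mortimer, {\em Permutation Groups}, Springer, 1996.

\bibitem{DjM} D.~\v Z.~Djokovi\'c and G.~L.~Miller, Regular groups of automorphisms of
cubic graphs, {\em J. Combin. Theory Ser. B} {\bf 29} (1980), 195--230.

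\bibitem{EKR} P.~Erd\H os, C.~Ko and R.~Rado, Intersection theorems for systems of
finite sets, {\em Quart. J. Math. Oxford (2)} {\bf 12} (1961), 313--320.

\bibitem{FHK} B.~Frelih, A.~Hujdurovi\'c and K.~Kutnar, Characterization of weak EKR
groups and intersection densities with prescribed point stabilizers,
arXiv:2608.18594.

\bibitem{Go} D.~Gorenstein, {\em Finite Groups}, 2nd ed., Chelsea, 1980.

\bibitem{HKKM} A.~Hujdurovi\'c, I.~Kov\'acs, K.~Kutnar and D.~Maru\v si\v c,
Intersection density of transitive groups with cyclic point stabilizers,
arXiv:2201.11015.

\bibitem{KMP} K.~Kutnar, D.~Maru\v si\v c and C.~Pujol, Intersection density of cubic
symmetric graphs, {\em J. Algebraic Combin.} {\bf 57} (2023), 1313--1326.

\bibitem{LPSX} C.~H.~Li, V.~R.~T.~Pantangi, S.~Song and Y.~Xie, Intersecting subsets
in finite permutation groups, arXiv:2403.17783.

\bibitem{LSP} C.~H.~Li, S.~J.~Song and V.~R.~T.~Pantangi, Erd\H os-Ko-Rado problems
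for permutation groups, arXiv:2006.10339.

\bibitem{MR} K.~Meagher and A.~S.~Razafimahatratra, The intersection density of cubic
arc-transitive graphs with $2$-arc-regular full automorphism group equal to
$\mathrm{PGL}_2(q)$, {\em Combin. Theory} {\bf 6}(1) (2026), \#12.

\bibitem{MRS} K.~Meagher, A.~S.~Razafimahatratra and P.~Spiga, On triangles in
derangement graphs, {\em J. Combin. Theory Ser. A} {\bf 180} (2021), 105390.

\bibitem{Ne} B.~H.~Neumann, Groups covered by permutable subsets,
{\em J. London Math. Soc.} {\bf 29} (1954), 236--248.

\bibitem{PS} P.~Poto\v cnik and P.~Spiga, Lifting a prescribed group of automorphisms
of graphs, {\em Proc. Amer. Math. Soc.} {\bf 147} (2019); arXiv:1801.02340.

\bibitem{Ri} K.~A.~Ribet, On $\ell$-adic representations attached to modular forms,
{\em Invent. Math.} {\bf 28} (1975), 245--275.

\bibitem{Ro} D.~J.~S.~Robinson, {\em A Course in the Theory of Groups}, 2nd ed.,
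Springer, 1996.

\bibitem{Se} J.-P.~Serre, {\em Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
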